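\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Coro}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\bH{\mathbb{H}}
\def\F{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\hG{\widehat{G}}
\def\av{\mathrm{av}}
\def\fb{\mathrm{fb}}
\newcommand{\pr}[1]{{}^{\circ}\!#1}

\begin{document}

\title{Optimal position targeting with random targets and application to Sobolev extension on weighted trees.}
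\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of following a random target when trading costs grow like a power $p>1$ and the terminal penalty can be infinite. The filtration, the price impact and the random horizon are general. For the target zero the problem is solved by a backward stochastic differential equation with singular terminal condition. We show that this one solution determines, up to a universal factor, the cost of every target. We obtain a necessary and sufficient condition for a target to have finite cost, and an explicit strategy, linear in the target, whose cost is at most $(2e)^p$ times the minimum. For vector valued positions the constant $2e$ is optimal for every $p$. For $p=2$ we obtain the exact solution. As an application, every finite weighted tree admits a linear $W^{1,p}$ extension operator from its leaves with norm at most $2e$. This answers a question of Fefferman and Klartag.
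\end{abstract}

\section*{Introduction}

The subject of this paper is the problem of steering a position
$$X_t=x+\int_0^t\alpha_s\,ds+\int_0^t\int_\cZ\beta_s(z)\,\pi(dz,ds)$$
towards a {\it random target} $G$. Here $\alpha$ is a trading rate and $\beta$ is a passive order, executed at the atoms of a Poisson random measure $\pi$ with intensity $\mu(dz)dt$. For $p>1$, with H\"older conjugate $q$, one minimizes\footnote{Throughout, $0\cdot\infty=0$.}
\begin{eqnarray}\nonumber
J(X)&=&\E\bigg[\int_0^\tau\Big(\eta_s|\alpha_s|^p+\int_\cZ\lambda_s(z)|\beta_s(z)|^p\mu(dz)\Big)ds\\ \label{eq:cost}
&&\qquad+\int_0^\tau\gamma_s|X_s-G_s|^pds+\xi|X_\tau-G_\tau|^p\bigg].
\end{eqnarray}
The horizon $\tau$ is a stopping time. The penalty $\xi$ may be {\it singular}: on the event $\cS=\{\xi=\infty\}$ the target has to be met exactly. We denote the infimum of $J$ by $v(x,G)$.

The case $G=0$ is the liquidation problem. Building on \cite{Pop06} and \cite{AJK}, Kruse and Popier \cite{KP} solved it when $\tau$ is deterministic or the exit time of a diffusion. The value is $\E[Y_0]|x|^p$, where $Y$ is the minimal supersolution of a backward stochastic differential equation (BSDE) with terminal condition $\xi$. In the absence of passive orders this BSDE and the optimal liquidation $R$ of one share are given by
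\begin{equation}\label{eq:bsde}
dY_t=\Big((p-1)\frac{Y_t^q}{\eta_t^{q-1}}-\gamma_t\Big)dt+dM_t,\qquad R_t=\exp\Big(-\int_0^t\Big(\frac{Y_s}{\eta_s}\Big)^{q-1}ds\Big),
\end{equation}
with $M$ a local martingale. The reduction to a BSDE rests on homogeneity in $x$, which a random target destroys. If $p\neq2$ the first order conditions are nonlinear as well, and it is not clear even which targets have finite cost.

Our main results (Theorems \ref{thm:main} and \ref{thm:singular}) say that the process $R$ is nevertheless enough to treat all targets. From $R$ we build a linear {\it forecast} $\hG$ of the target and an explicit functional of the forecast errors which is comparable to $v(x,G)$. A moving average of past forecasts gives a strategy $X^\av$, linear in $(x,G)$, such that
\begin{equation}\label{eq:intro}
J(X^\av)^{1/p}\le 2e\;v(x,G)^{1/p}.
\end{equation}
The same bound holds with the constant $8$ for the feedback rule
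\begin{equation}\label{eq:introfb}
\alpha_t=\frac2q\Big(\frac{Y_t}{\eta_t}\Big)^{q-1}(\hG_t-X_t).
\end{equation}
Let us compare these results with earlier work.
\begin{itemize}
\item {\it General power $p$.} Empirical studies point to $p$ strictly between $1$ and $2$ (see \cite{ATHL}). For $p\neq2$ the results on random targets that we know of are asymptotic for small costs (\cite{GW,CHM}) or concern particular Brownian constraints (\cite{DGG}). Our estimates are not asymptotic and hold for every target.
\item {\it General model.} No moment or regularity condition is imposed on the coefficients, the filtration need not be quasi-left continuous, and $\tau$ is any finite stopping time. The criterion for finite cost does not even require that $\tau$ be solvable in the sense of \cite{SPS}.
\item {\it The quadratic case.} For $p=2$ the principle of trading towards an average of expected future targets is well known (\cite{KT,GP,BSV}). Reachable targets for constant coefficients are described in \cite{BSV} (see also \cite{BZ}), and linear terminal constraints in several dimensions are treated in \cite{AKPP}. For singular $\xi$, Bank and Vo\ss\ \cite{BV} proved that a rule of the form \eqref{eq:introfb} minimizes an auxiliary functional which dominates $J$. With the forecast constructed here, \eqref{eq:introfb} minimizes $J$ itself.
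\item {\it Sharp constant.} Positions may take values in $\R^d$ with any norm. In this generality no linear rule improves on \eqref{eq:intro}, whatever the value of $p$ (Theorem \ref{thm:sharp}). We do not determine the best constant for $d=1$ and $p\ne2$.
\end{itemize}

In the second part of the paper we specialize to finite probability spaces. A filtration is then a tree, a strategy is a function on its vertices, and the cost is a weighted Sobolev seminorm. Fefferman and Klartag \cite{FK} asked whether a function on the leaves of a weighted tree can always be extended {\it linearly}, with a $W^{1,p}$ seminorm which is minimal up to a factor depending only on $p$. They proved this for radially symmetric binary trees. Regular trees with exponential weights had been treated in \cite{BBGS}, and Carruth and Israel \cite{CI} related the question to the Whitney extension problem for second order Sobolev spaces in the plane. We are not aware of a previous solution for general weights. Theorem \ref{thm:tree} gives a positive answer, with the constant $2e$. Linear near-optimal rules are also studied in computer science under the name of oblivious routing, where a logarithmic loss is known for $\ell^p$ costs on general graphs (\cite{ER}).

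The proof rests on a simultaneous change of time and of measure. We use $R$ as a clock and the Lagrange multiplier of the liquidation problem as a measure. This turns the model into one with constant price impact, deterministic horizon and a binding terminal constraint. The first order condition that we use is that of \cite{AJK,KP}, and for $p=2$ the corresponding weights appear in \cite{BV}. In the reduced model we argue with Hardy's inequality and averages, as in classical trace theorems and in \cite{FK}. The functional which appears there is of the type used to measure fractional smoothness in \cite{GH}.

Section \ref{sect:control} contains the setting and the results on the control problem, first for models with a Lagrange multiplier and then, by truncation, for all models. Section \ref{sect:trees} deals with trees and with the optimality of the constant. The convergence of the truncated forecasts is proved in the Appendix.

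\section{Linear strategies for position targeting}\label{sect:control}

\subsection{Setting and notation}

Let $(\Omega,\F,\P,(\F_t)_{t\ge0})$ be a filtered probability space satisfying the usual conditions. It carries a Poisson random measure $\pi$ with intensity $\mu(dz)dt$, where $\mu$ is finite and possibly zero. Let $(T_n,Z_n)_{n\ge1}$ be its atoms in chronological order. Positions take values in $\R^d$, equipped with an arbitrary norm $|\cdot|$. A {\it target} is an $\R^d$-valued progressively measurable process $G$. The following hypotheses are always in force.
\begin{description}
\item[A1.] $\tau$ is a finite stopping time, $\xi$ is $\F_\tau$-measurable with values in $[0,\infty]$, and $\gamma$ is progressively measurable with values in $[0,\infty)$.
\item[A2.] $\eta$ is progressively measurable, $\lambda$ is predictable, both take values in $(0,\infty)$, and $\int_0^\tau\eta_t^{1-q}dt<\infty$ a.s.
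\end{description}

It is convenient to merge the two ways of trading. Put $\cH_n=\F_{T_n-}\vee\sigma(Z_n)$. As $\beta$ ranges over the predictable functions, $(\beta_{T_n}(Z_n))_n$ ranges over all sequences of $\cH_n$-measurable variables. We call a progressively measurable process $a$ a {\it decision process} if $a_{T_n}$ is $\cH_n$-measurable for every $n$. Let $w_t=\eta_t$, except that $w_{T_n}=\lambda_{T_n}(Z_n)$, and define the random measures
$$N(dt)=\1_{t\le\tau}\Big(dt+\sum_n\delta_{T_n}(dt)\Big),\qquad C(dt)=\gamma_t\1_{t<\tau}\,dt+\xi\,\delta_\tau(dt).$$
A {\it strategy} is then a process $X_t=x+\int_{(0,t]}a\,dN$, whose {\it control} $a$ is a decision process with $\int|a|\,dN<\infty$ a.s. By the compensation formula, \eqref{eq:cost} becomes
\begin{equation}\label{eq:cost2}
J(X)=\E\int w|a|^p\,dN+\E\int|X-G|^p\,dC.
\end{equation}
We call these two terms the trading cost and the penalty. The controls with finite trading cost form an $L^p$ space $\bH$, which is reflexive. By \textbf{A2} the variable $A=\int w^{1-q}dN$ is a.s.\ finite, and H\"older's inequality gives
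\begin{equation}\label{eq:holder}
\int|a|\,dN\le A^{1/q}\Big(\int w|a|^pdN\Big)^{1/p}.
\end{equation}

Let $B$ be a measurable process, nonnegative or dominated by an integrable variable. We write $\pr B$ for its optional projection, modified at each $T_n$ to take the value $\E[B_{T_n}|\cH_n]$. This is a decision process. Since $\{T_n\le\tau\}\in\cH_n$, we have $\E\int aB\,dN=\E\int a\,\pr B\,dN$ whenever $B\ge0$ and $a\ge0$ is a decision process.

In what follows $v(1,0)$ is the value of the scalar problem with $x=1$ and $G=0$.

\begin{Lemma}\label{lem:lsc}
Both terms in \eqref{eq:cost2} are convex and weakly lower semicontinuous functions of $a\in\bH$. If $v(1,0)<\infty$, this value is attained by a unique strategy $R$, which is nonnegative and nonincreasing.
\end{Lemma}
\begin{proof}
By \eqref{eq:holder}, convergence in $\bH$ implies uniform convergence of the strategies in probability. Fatou's lemma gives lower semicontinuity for the norm, and convexity gives it for the weak topology. In the scalar case $J$ is coercive and strictly convex on its domain, so that it has a unique minimizer $R$. Let $a$ be its control. As in \cite{KP}, consider the strategy $(1-\int_{(0,\cdot]}a^-dN)^+$. It is bounded by $|R|$ and its control is bounded by $|a|$ in absolute value. Hence it is equal to $R$.
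\end{proof}

\subsection{Models with a Lagrange multiplier}

We first suppose that the first order condition of the liquidation problem can be written with a measure.

\medskip
\noindent\textbf{Assumption (M).} There are a scalar strategy $R_t=1-\int_{(0,t]}\rho\,dN$ with $\rho\ge0$ and an $\F_\tau$-measurable variable $\Lambda\ge0$ with the following properties.
\begin{description}
\item[M1.] $R_t>0$ for $t<\tau$. On $\cS^c$, $R_\tau>0$ and $\Lambda=\xi R_\tau^{p-1}$. On $\cS$, $R_\tau=0$ and $\Lambda>0$.
\item[M2.] The measure $K(dt)=\gamma_tR_t^{p-1}\1_{t<\tau}dt+\Lambda\delta_\tau(dt)$ has integrable total mass, and
\begin{equation}\label{eq:foc}
w\rho^{p-1}=\pr{\big(K([\,\cdot\,,\tau])\big)}\qquad\P\otimes N\mbox{-a.e.}
\end{equation}
\end{description}
\hfill$\diamond$

By Fubini's theorem, \eqref{eq:foc} holds if and only if, for every decision process $a\ge0$,
\begin{equation}\label{eq:foc2}
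\E\int w\rho^{p-1}a\,dN=\E\int\Big(\int_{(0,s]}a\,dN\Big)K(ds).
\end{equation}
Proposition \ref{prop:multiplier} below shows that \textbf{(M)} holds as soon as the penalties are integrable.

\begin{Def}[Forecast]\label{def:forecast}
Assume that $\E\int|G|^pdK<\infty$. The forecast of $G$ is the decision process
\begin{equation}\label{eq:forecast}
\hG=\frac{\pr{\big(\int_{[\cdot,\tau]}G\,dK\big)}}{\pr{\big(K([\,\cdot\,,\tau])\big)}}\qquad(0/0=0).
\end{equation}
For $r>0$ let $\theta_r=\inf\{t\ge0:R_t\le r\}$. The forecast at level $r$ is
\begin{equation}\label{eq:g}
g_r=\hG_{\theta_r}\quad\mbox{if }R_\tau\le r<1,\qquad g_r=x\quad\mbox{if }r\ge1,
\end{equation}
and the forecast error is
\begin{equation}\label{eq:energy}
\cE(x,G)=\E\int\Big(\int_{R_s}^\infty|G_s-g_r|^p\,\frac{dr}{r^p}\Big)K(ds).
\end{equation}
If $\E\int|G|^pdK=\infty$ we put $\cE(x,G)=\infty$.
\end{Def}

Let $\kappa=2/q$. We use two probability measures on $[1,\infty)$,
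$$\nu^\av(dc)=\frac1q\1_{c\le e^q}\frac{dc}c,\qquad\nu^\fb(dc)=\kappa c^{-\kappa}\frac{dc}c,$$
and we define, for $i\in\{\av,\fb\}$,
\begin{equation}\label{eq:strategy}
X^i_t=\Phi^i(R_t),\qquad\Phi^i(r)=\int_1^\infty g_{cr}\,\nu^i(dc),\qquad\Phi^i(0)=\Phi^i(0+).
\end{equation}
Thus $X^\av_t$ is the mean of the forecasts made, in the clock $-\log R$, since $R$ was $e^q$ times larger than at time $t$. Both processes are linear in $(x,G)$. Here is the main result of this section.

\begin{Thm}\label{thm:main}
Under Assumption \emph{\textbf{(M)}}, $v(x,G)$ is finite if and only if $\cE(x,G)$ is finite. In that case $X^\av$ and $X^\fb$ are strategies starting from $x$, and
\begin{eqnarray*}
\frac1{2q}\,\cE(x,G)^{1/p}\ \le\ v(x,G)^{1/p}\ \le\ J(X^\av)^{1/p}&\le&\frac eq\,\cE(x,G)^{1/p},\\
J(X^\fb)^{1/p}&\le&\frac4q\,\cE(x,G)^{1/p}.
\end{eqnarray*}
In particular $J(X^\av)\le(2e)^pv(x,G)$ and $J(X^\fb)\le8^pv(x,G)$. If $p=2$ and the norm is Euclidean, then $v(x,G)=J(X^\fb)=\cE(x,G)$.
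\end{Thm}

The proof is based on Propositions \ref{prop:reduction} and \ref{prop:reduced}. Before giving it we check the assumption in the nonsingular case.

\begin{Prop}\label{prop:multiplier}
If $\E[\xi+\int_0^\tau\gamma_tdt]<\infty$, then \emph{\textbf{(M)}} holds with the strategy $R$ of Lemma \ref{lem:lsc} and $K=R^{p-1}C$.
\end{Prop}
\begin{proof}
The constant strategy shows that $v(1,0)<\infty$. Let $a\in\bH$ be nonnegative and such that $V=\int_{(0,\cdot]}a\,dN$ is bounded. The function $\eps\mapsto J(R+\eps V)$ is differentiable by dominated convergence, and the vanishing of its derivative at $0$ is \eqref{eq:foc2}. A general $a\ge0$ is the increasing limit of the processes $(a_t\wedge j)\1_{\{w_t\le j,\,N((0,t])\le j\}}$. This proves \textbf{M2}.

It remains to show that $R_\tau>0$ a.s. Replacing $R$ by $R\vee\eps$ lowers $\int w\rho^pdN$ by a random amount $D_\eps\ge0$ and raises the penalty by at most $\eps^p\E\,C([0,\tau])$. By optimality $\E D_\eps/\eps^p$ is bounded. On $\{R_\tau=0\}$ let $s$ be the first zero of $R$. If $R_{s-}>0$, then $D_\eps\ge w_s(R_{s-}^p-(R_{s-}-\eps)^p)$ for small $\eps$. If $R_{s-}=0$, then for small $\eps$ the path of $R$ decreases continuously from $\eps$ to $0$ on an interval $[s_\eps,s]$ with $s_\eps\uparrow s$, and H\"older's inequality yields $D_\eps\ge\eps^p(\int_{s_\eps}^s\eta_t^{1-q}dt)^{1-p}$. In both cases $D_\eps/\eps^p\to\infty$. By Fatou's lemma $\P(R_\tau=0)=0$.
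\end{proof}

We now change time and measure. On $\bar\Omega=\Omega\times[0,\infty)$, with second coordinate $\sigma$, define the finite measure
$$\Q(d\omega,ds)=\P(d\omega)K(\omega,ds),$$
and put $\Gamma=G_\sigma$. The new time is the level $r$, which {\it decreases} from $1$ to $0$. We have $\{\theta_r\le t\}=\{R_t\le r\}$, and therefore, for every Borel function $\phi\ge0$,
\begin{equation}\label{eq:change}
\int_{(0,t]}\phi\,\rho\,dN=\int_{R_t}^1\phi(\theta_r)\,dr.
\end{equation}
For $0<r<1$ the event $\{\theta_r=T_n\}=\{\theta_r\ge T_n\}\cap\{R_{T_n}\le r\}$ belongs to $\cH_n$. Hence
$$\cI_r=\{B\in\F_{\theta_r}:\ B\cap\{\theta_r=T_n\}\in\cH_n\mbox{ for all }n\}$$
is a $\sigma$-field. It grows as $r$ decreases, since $B\cap\{\theta_r<T_n\}\in\F_{T_n-}$ for $B\in\F_{\theta_r}$. It has the same trace as $\cH_n$ on $\{\theta_r=T_n\}$, and the same trace as $\F_{\theta_r}$ outside these events. Consequently, on $\{\theta_r<\infty\}$, the value at $\theta_r$ of a decision process is $\cI_r$-measurable and $(\pr B)_{\theta_r}=\E[B_{\theta_r}|\cI_r]$.

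Let $\cG_r$ consist of the measurable subsets of $\bar\Omega$ which agree on $\{R_\sigma\le r\}$ with a set $B\times[0,\infty)$, $B\in\cI_r$. These $\sigma$-fields also grow as $r$ decreases. For a measurable function $h$ on $\bar\Omega\times(0,\infty)$ we write
$$\|h\|^p=\int_{\bar\Omega}\int_0^\infty|h_r|^p\,dr\,d\Q.$$
We say that $h$ is a {\it reduced control} if $\|h\|<\infty$, $h_r$ is $\cG_r$-measurable for $r<1$, $h_r=0$ for $r\ge1$, and
$$x+\int_0^1h_r\,dr=\Gamma\qquad\Q\mbox{-a.e.}$$
To a strategy $X$ with control $a$ we associate the function $h^X$ which vanishes for $r\ge1$ and is given otherwise by
$$h^X_r=\Big(\frac a\rho\1_{\rho>0}\Big)_{\theta_r}\quad\mbox{if }R_\sigma\le r<1,\qquad h^X_r=\frac{G_\sigma-X_\sigma}{R_\sigma}\quad\mbox{if }r<R_\sigma.$$

\begin{Prop}\label{prop:reduction}
Let Assumption \emph{\textbf{(M)}} hold.
\begin{enumerate}
\item For every strategy, $\|h^X\|^p\le J(X)$. Equality holds if $a=0$ on $\{\rho=0\}$ and $X_\tau=G_\tau$ a.s.\ on $\cS$.
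\item If $J(X)<\infty$, then $h^X$ is a reduced control and $\Gamma\in L^p(\Q)$.
\item Assume that $\Gamma\in L^p(\Q)$. Put $m_r=g_r$ if $r\ge R_\sigma$ and $m_r=\Gamma$ if $r<R_\sigma$. Then $m_r=\E_\Q[\Gamma|\cG_r]$ for $r<1$, and $\cE(x,G)=\|(\Gamma-m_r)/r\|^p$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{eq:change},
$$\int_0^1|h^X_r|^pdr=\int_{(0,\sigma]}|a|^p\rho^{1-p}\1_{\rho>0}\,dN+|G_\sigma-X_\sigma|^pR_\sigma^{1-p}\1_{R_\sigma>0}.$$
We integrate with respect to $\Q$, using \eqref{eq:foc2} for the first term and the identity $K=R^{p-1}C$ on $\{R>0\}$ for the second:
$$\|h^X\|^p=\E\int w|a|^p\1_{\rho>0}\,dN+\E\int|X-G|^p\1_{R>0}\,dC.$$
Together with \textbf{M1} this proves the first claim.

Taking $\1_{\rho=0}$ as the process in \eqref{eq:foc2}, we see that $\Q$-a.e., $\rho>0$ holds $N$-a.e.\ on $(0,\sigma]$. Hence $\int_{R_\sigma}^1h^X_rdr=X_\sigma-x$. If $R_\sigma>0$, the integral over $(0,R_\sigma)$ is $G_\sigma-X_\sigma$. On $\{R_\sigma=0\}$ we have $\sigma=\tau$ and $\xi=\infty$ $\Q$-a.e., so that $X_\sigma=G_\sigma$ there when $J(X)<\infty$. The measurability of $h^X_r$ follows from the definition of $\cG_r$, and $|\Gamma-x|^p\le\int_0^1|h^X_r|^pdr$. This proves the second claim.

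Finally let $B\in\cI_r$ be contained in $\{\theta_r<\infty\}$. Conditioning on $\cI_r$ and using \eqref{eq:forecast} we obtain
$$\int_{B\cap\{R_\sigma\le r\}}\Gamma\,d\Q=\E\Big[\1_B\int_{[\theta_r,\tau]}G\,dK\Big]=\E\big[\1_B\,g_r\,K([\theta_r,\tau])\big]=\int_{B\cap\{R_\sigma\le r\}}g_r\,d\Q.$$
Since $\cG_r$ contains every measurable subset of $\{R_\sigma>r\}$, this identifies the conditional expectation. The formula for $\cE$ is \eqref{eq:energy}.
\end{proof}

Next we treat the reduced problem, in which no coefficient is left.

\begin{Prop}\label{prop:reduced}
Assume that $\Gamma\in L^p(\Q)$ and write $\cE=\cE(x,G)$.
\begin{enumerate}
\item Every reduced control $h$ satisfies $\cE^{1/p}\le2q\|h\|$.
\item Let $\cE<\infty$, $\bar\Phi^i(r)=\int m_{cr}\,\nu^i(dc)$ and $k^i=-(\bar\Phi^i)'$. Then $k^\av$ and $k^\fb$ are reduced controls, with $\|k^\av\|\le\frac eq\cE^{1/p}$ and $\|k^\fb\|\le\frac4q\cE^{1/p}$.
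\item If moreover $p=2$ and the norm is Euclidean, then $\|k^\fb\|^2=\cE\le\|h\|^2$ for every reduced control $h$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $h$ be a reduced control and $x_r=\Gamma-\int_0^rh_udu$. For $r\ge1$ we have $x_r=x=m_r$. For $r<1$ the variable $x_r=x+\int_r^1h_udu$ is $\cG_r$-measurable up to null sets, so that $m_r-x_r=\E_\Q[\Gamma-x_r|\cG_r]$. In both cases $\|\Gamma-m_r\|_{L^p(\Q)}\le2\|\Gamma-x_r\|_{L^p(\Q)}$. Hardy's inequality on $(0,\infty)$, applied at each point of $\bar\Omega$, gives
$$\cE^{1/p}\le2\,\Big\|\frac1r\int_0^r|h_u|\,du\Big\|\le2q\|h\|.$$

For the second claim let $c\ge1$. The difference $m_r-m_{cr}$ vanishes for $r\ge1$ and equals $\E_\Q[\Gamma-m_{cr}|\cG_r]$ for $r<1$. By Jensen's inequality and a change of variable,
\begin{equation}\label{eq:dilation}
\Big\|\frac{m_r-m_{cr}}r\Big\|\le\Big\|\frac{\Gamma-m_{cr}}r\Big\|=c^{1/q}\cE^{1/p}.
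\end{equation}
The paths of $m$ are locally integrable, so the $\bar\Phi^i$ are locally absolutely continuous on $(0,\infty)$. They are equal to $x$ on $[1,\infty)$, and
$$k^\av_r=\frac{m_r-m_{e^qr}}{qr},\qquad k^\fb_r=\frac\kappa r\big(m_r-\bar\Phi^\fb(r)\big)=\kappa\int\frac{m_r-m_{cr}}r\,\nu^\fb(dc).$$
These variables are $\cG_r$-measurable. The two bounds follow from \eqref{eq:dilation} and Minkowski's inequality, because $\int c^{1/q}\nu^\fb(dc)=2$. In particular $\bar\Phi^i(0+)$ exists $\Q$-a.e. Inequality \eqref{eq:dilation} also gives $\|(\Gamma-\bar\Phi^i(r))/r\|<\infty$. Since $r^{-p}$ is not integrable at $0$, the limit $\bar\Phi^i(0+)$ is $\Gamma$. Thus $k^i$ is a reduced control.

If $p=2$, then $\kappa=1$ and, for $r<1$,
$$k^\fb_r=\int_r^\infty(m_r-m_u)\frac{du}{u^2}=\E_\Q\Big[\int_r^\infty(\G\!amma-m_u)\frac{du}{u^2}\,\Big|\,\cG_r\Big].$$
Let $h$ be a reduced control. By Fubini's theorem, which is justified by Hardy's inequality,
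$$\int_{\bar\Omega}\int_0^1k^\fb_r\cdot h_r\,dr\,d\Q=\int_0^\infty\int_{\bar\Omega}(\Gamma-m_u)\cdot(\Gamma-x_u)\,d\Q\,\frac{du}{u^2}=\cE.$$
The last equality holds because $\Gamma-m_u$ is orthogonal to $m_u-x_u$. The choice $h=k^\fb$ gives $\|k^\fb\|^2=\cE$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Proposition \ref{prop:reduced} to $h^X$, we get $\cE\le(2q)^pJ(X)$ for every strategy of finite cost, and $\cE\le J(X)$ in the quadratic Euclidean case. It remains to show that, if $\cE<\infty$, then $X^i$ is a strategy with $J(X^i)\le\|k^i\|^p$.

By \eqref{eq:foc2}, \eqref{eq:change} and Jensen's inequality,
$$\E\int w\rho^p|\hG|^pdN=\int_{\bar\Omega}\int_{R_\sigma}^1|m_r|^pdr\,d\Q\le\int_{\bar\Omega}|\Gamma|^pd\Q.$$
By \eqref{eq:holder} and \eqref{eq:change}, $g$ is therefore $\P$-a.s.\ integrable on $(R_\tau,1)$. So $\Phi^i$ is well defined and locally absolutely continuous on $(R_\tau,\infty)$. Put $k=-(\Phi^i)'$. This function is given by the formulas for $k^i$ with $g$ in place of $m$. Thus $k_r=k^i_r$ for $r\ge R_\sigma$.

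For a function $\phi$ of the level, let $[\phi]_t$ be its mean over $(R_t,R_{t-})$ if $R$ jumps at $t$, and $\phi(R_t)$ otherwise. By \eqref{eq:change}, $\int_{(0,t]}[\phi]\rho\,dN=\int_{R_t}^1\phi(r)\,dr$. The value of $[\,|k|^p]$ at time $t$ is a measurable function of the paths of the decision processes $R$ and $\hG$ up to $t$, so that $[\,|k|^p]$ is a decision process. By \eqref{eq:foc2},
$$\E\int w\rho^p\,[\,|k|^p]\,dN=\int_{\bar\Omega}\int_{R_\sigma}^1|k^i_r|^pdr\,d\Q<\infty.$$
Jensen's inequality and \eqref{eq:holder} now show that $k$ is a.s.\ integrable on $(R_\tau,1)$. Hence $X^i_t=x+\int_{R_t}^1k_rdr$ is well defined up to and including time $\tau$, and it is the strategy with control $[k]\rho$.

Since $k^i$ is a reduced control, $\int_0^{R_\sigma}k^i_rdr=G_\sigma-X^i_\sigma$ holds $\Q$-a.e. This has two consequences. First, $X^i_\tau=G_\tau$ holds $\P$-a.s.\ on $\cS$, because $R_\tau=0$ and $\Lambda>0$ on this event. By Proposition \ref{prop:reduction}, $J(X^i)=\|h^{X^i}\|^p$. Second, $h^{X^i}$ is obtained from $k^i$ by averaging over disjoint intervals, namely $(0,R_\sigma)$ and the intervals over which $R$ jumps up to time $\sigma$. Jensen's inequality gives $\|h^{X^i}\|\le\|k^i\|$.
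\end{proof}

\begin{Example}
Let $\tau=T$ be deterministic, $\xi=\infty$, $\gamma=0$ and $\mu=0$, and let $\eta$ be a positive c\`adl\`ag martingale on $[0,T]$. Then \emph{\textbf{(M)}} holds with $R_t=1-t/T$ and $\Lambda=T^{1-p}\eta_T$. The forecast is $\hG_t=\E[\eta_TG_T|\F_t]/\eta_t$, and $G_T$ can be delivered at finite cost if and only if
$$\E\Big[\eta_T\Big(|G_T|^p+\int_0^T\frac{|G_T-\hG_t|^p}{(T-t)^p}\,dt\Big)\Big]<\infty.$$
For instance take $\eta=1$ and $G_T=\1_{W_T>0}$ in the filtration of a Brownian motion $W$. This describes the physical delivery of an option. Then $\E|G_T-\hG_t|^p$ is of order $\sqrt{T-t}$ near $T$, so that the cost is finite exactly when $p<3/2$.
\end{Example}

\subsection{General singular terminal conditions}

We now drop Assumption \textbf{(M)}. For an integer $L\ge1$, replace $\xi$ by $\xi\wedge L$ and $\gamma_t$ by $(\gamma_t\wedge L)\1_{t\le L}$. By Proposition \ref{prop:multiplier} the truncated model satisfies \textbf{(M)}. All objects attached to it carry the superscript $L$.

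\begin{Thm}\label{thm:singular}
Assume only \emph{\textbf{A1}} and \emph{\textbf{A2}}.
\begin{enumerate}
\item For every $(x,G)$,
$$\frac1{2q}\sup_L\cE^L(x,G)^{1/p}\le v(x,G)^{1/p}\le\frac eq\liminf_{L\to\infty}\cE^L(x,G)^{1/p}.$$
In particular a target has finite cost if and only if its forecast errors $\cE^L$ are bounded.
\item On the vector space $\{(x,G):v(x,G)<\infty\}$ there are linear maps $(x,G)\mapsto X^\av$ and $(x,G)\mapsto X^\fb$, whose values are strategies starting from $x$, such that
$$J(X^\av)\le(2e)^pv(x,G),\qquad J(X^\fb)\le8^pv(x,G).$$
If $p=2$ and the norm is Euclidean, then $v(x,G)=J(X^\fb)=\lim_L\cE^L(x,G)$.
\item Suppose that $v(1,0)$ and $v(x,G)$ are finite, and let $R=1-\int\rho\,dN$ be the optimal liquidation. Then $\hG^L$ converges on $\{\rho>0\}$, locally in $\P\otimes N$-measure, to a decision process $\hG$. With this forecast, $X^\av$ and $X^\fb$ are given on $\{R>0\}$ by \eqref{eq:g} and \eqref{eq:strategy}.
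\end{enumerate}
\end{Thm}
\begin{proof}
Fix a free ultrafilter $\cU$ on the integers. Let $X^L$ be strategies starting from $x$ with $\sup_LJ^L(X^L)<\infty$. Their controls are bounded in $\bH$ and converge weakly along $\cU$ to the control of a strategy $X$. By Lemma \ref{lem:lsc}, $J^{L'}(X)\le\lim_\cU J^{L'}(X^L)\le\lim_\cU J^L(X^L)$ for each fixed $L'$. By monotone convergence,
\begin{equation}\label{eq:gamma}
J(X)\le\lim_\cU J^L(X^L).
\end{equation}
Applied to nearly optimal strategies, this gives $v(x,G)\le\sup_Lv^L(x,G)$. Hence $v^L(x,G)$ increases to $v(x,G)$, and the first claim follows from Theorem \ref{thm:main}.

If $v(x,G)<\infty$, define $X^i$ as the limit along $\cU$ of the strategies $X^{i,L}$ of Theorem \ref{thm:main}. It is linear in $(x,G)$, and the second claim follows from \eqref{eq:gamma}.

By Lemma \ref{lem:convergence} in the Appendix, the forecasts converge, and for each $t$ the variables $X^{i,L}_t$ converge in probability on $\{R_t>0\}$ to $\Phi^i(R_t)$. By \eqref{eq:holder}, the map $a\mapsto(1+A)^{-1/q}\int_{(0,t]}a\,dN$ is bounded from $\bH$ to $L^p(\P)$. A bounded sequence in $L^p(\P)$ which converges in probability converges weakly to the same limit. Therefore $X^i_t=\Phi^i(R_t)$ a.s.\ on $\{R_t>0\}$. By right continuity this holds for all $t$ simultaneously.
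\end{proof}

We close this section by expressing the feedback rule through the singular BSDE. Let us recall Theorem 3 of \cite{KP}. It applies to a quasi-left continuous filtration and c\`adl\`ag coefficients, under Assumption \textbf{(C1)} (deterministic $\tau$) or \textbf{(C2)} (exit time of a diffusion) of that paper. The BSDE \eqref{eq:bsde}, with additional terms accounting for passive orders, then has a minimal supersolution $(Y,\psi,M)$ with terminal condition $\xi$, where $\psi$ is the integrand with respect to the compensated Poisson measure. Moreover $v(1,0)=\E Y_0<\infty$, and the optimal liquidation satisfies
\begin{equation}\label{eq:KP}
\frac{dR_t}{R_{t-}}=-\Big(\frac{Y_t}{\eta_t}\Big)^{q-1}dt-\int_\cZ\zeta_t(z)\pi(dz,dt),\qquad\zeta_t=\frac{(Y_{t-}+\psi_t)^{q-1}}{(Y_{t-}+\psi_t)^{q-1}+\lambda_t^{q-1}}.
\end{equation}

\begin{Coro}
In this setting let $v(x,G)<\infty$ and $\hG=\lim_L\hG^L$. The strategy defined by
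$$\alpha_t=\frac2q\Big(\frac{Y_t}{\eta_t}\Big)^{q-1}(\hG_t-X_t),\qquad\Delta X_{T_n}=\Big(1-\big(1-\zeta_{T_n}(Z_n)\big)^{2/q}\Big)\big(\hG_{T_n}-X_{T_n-}\big)$$
satisfies $X_\tau=G_\tau$ a.s.\ on $\cS$ and $J(X)\le8^pv(x,G)$. It is optimal if $p=2$ and the norm is Euclidean.
\end{Coro}
\begin{proof}
The process $Y$ is c\`adl\`ag on $[0,\tau)$, so $R>0$ on this interval by \textbf{A2} and \eqref{eq:KP}. Since $\tau$ is predictable, it is a.s.\ none of the $T_n$, and strategies are continuous at $\tau$. Thus $X^\fb$ is entirely determined by \eqref{eq:strategy}. The stated dynamics follow from \eqref{eq:KP} and the equation $r(\Phi^\fb)'(r)=\kappa(\Phi^\fb(r)-g_r)$, in which $g$ is constant on every interval over which $R$ jumps.
\end{proof}

\section{Sobolev extension on weighted trees}\label{sect:trees}

\subsection{Problem formulation and linear extension}

Consider a finite tree with at least one edge and with arbitrary weights $W_{yy'}>0$ on its edges. For an $\R^d$-valued function $F$ on the vertices put
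$$\|F\|_{1,p}^p=\sum_{\{y,y'\}\ \mathrm{edge}}W_{yy'}|F(y)-F(y')|^p.$$
An extension of a function $f$ on the leaves is a function on the vertices which agrees with $f$ on the leaves.

\begin{Thm}\label{thm:tree}
For every $p\in(1,\infty)$ and every finite weighted tree there is a linear extension operator $\mathcal T$ such that, for all $f$,
$$\|\mathcal Tf\|_{1,p}\le2e\,\inf\{\|F\|_{1,p}:\ F\mbox{ extends }f\}.$$
The same operator works for all $d$ and all norms on $\R^d$.
\end{Thm}
\begin{proof}
Root the tree at a leaf $o$. Let $\Omega$ be the set of the other leaves, with the uniform probability. For a vertex $y\neq o$, let $y^-$ be its parent and $\Omega_y$ the set of leaves equal to or descending from $y$. Let $o=y_0,y_1,\dots,y_\tau=\omega$ be the path from $o$ to $\omega\in\Omega$. For $t\in[j-1,j)$ we take $\F_t=\sigma(y_{j\wedge\tau})$ and, when $j\le\tau$,
$$\eta_t=W_{y_{j-1}y_j}/\P(\Omega_{y_j}).$$
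Put $\mu=0$, $\gamma=0$, $\xi=\infty$, $x=f(o)$ and $G_\tau(\omega)=f(\omega)$.

For a strategy $X$ and $j\le\tau$, the position $X_j$ is a function $F(y_j)$ of the vertex $y_j$. If $J(X)<\infty$, then $F$ extends $f$, and $\|F\|_{1,p}^p\le J(X)$ by Jensen's inequality. Conversely, linear interpolation turns an extension $F$ into a strategy of cost $\|F\|_{1,p}^p$. Hence $v(x,G)^{1/p}$ is the infimum in the statement.

To check \textbf{(M)}, let $u$ be the scalar function which minimizes $\|u\|_{1,p}$ subject to $u(o)=1$ and $u=0$ on $\Omega$. By truncation $u\ge0$. Put
$$I_y=W_{y^-y}\,|u(y^-)-u(y)|^{p-1}\,\mathrm{sgn}\big(u(y^-)-u(y)\big).$$
The first order condition at an inner vertex $y$ says that $I_y$ is the sum of the $I_{y'}$ over the children $y'$ of $y$. If $u$ vanished at an inner vertex, this condition would force it to vanish at all neighbours, and eventually at $o$. So $u>0$ outside $\Omega$. Consequently $I_\omega>0$ for $\omega\in\Omega$, and $I_y=\sum_{\omega\in\Omega_y}I_\omega>0$ for all $y\ne o$.

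Let $R$ be the linear interpolation of the values $u(y_j)$, and let $\Lambda(\omega)=I_\omega/\P(\{\omega\})$. For $t\in[j-1,j)$ and $j\le\tau$ we have $\eta_t\rho_t^{p-1}=I_{y_j}/\P(\Omega_{y_j})=\E[\Lambda|\F_t]$. Thus \textbf{(M)} holds, and by Theorem \ref{thm:main} the operator $\mathcal Tf(y_j)=X^\av_j$ has the required properties.
\end{proof}

\begin{Remark}
The construction requires a single scalar $p$-harmonic function $u$, which does not depend on $f$. On the edge leading to $y$ the forecast is the average of $f$ over $\Omega_y$ with weights $I_\omega$. Every value of $\mathcal Tf$ is thus a convex combination of values of $f$.
\end{Remark}

\subsection{Optimality of the constant}

\begin{Thm}\label{thm:sharp}
Let $p>1$ and $0<c<2e$. There are a dimension $d$ and a model with finite $\Omega$, deterministic $\tau$, $\eta=1$, $\gamma=0$, $\mu=0$ and $\xi=\infty$ with the following property. If $\R^d$ carries the $\ell^1$ norm, no linear map $G_\tau\mapsto X$ into the strategies starting from $0$ satisfies $J(X)\le c^pv(0,G)$ for all $G$.
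\end{Thm}
\begin{proof}
Fix $\eps\in(0,1)$ and integers $n,M\ge2$, and put $r_j=(1-\eps)^j$. Let $\Omega=\{1,\dots,M\}^n$ with the uniform probability, and let $\omega|j$ be the word formed by the first $j$ letters of $\omega$. Define $t_0=0$, $t_j=t_{j-1}+(\eps r_{j-1})^q$ and $\tau=t_n$. For $t\in[t_{j-1},t_j)$ let $\F_t$ be generated by $\omega|j$. Every target then has finite cost, and $X_{t_j}$ is a function of $\omega|j$. Writing $\Delta_j=X_{t_j}-X_{t_{j-1}}$, we have
\begin{equation}\label{eq:S}
J(X)\ge\E\sum_{j=1}^n\Big(\frac{|\Delta_j|}{\eps r_{j-1}}\Big)^p\ge n\Big(\frac{\E S}n\Big)^p,\qquad\mbox{where }S=\sum_{j=1}^n\frac{|\Delta_j|}{\eps r_{j-1}}.
\end{equation}
The first inequality is an equality for strategies which meet the target and are affine on each period.

We index the basis $(\mathbf e_y)$ of $\R^d$ by the words $y$ of length $0,\dots,n$, and we consider the target
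$$G_\tau(\omega)=\sum_{k=0}^na_k\mathbf e_{\omega|k},\qquad a_0=1,\quad a_k=\eps r_{k-1}\ \ (0<k<n),\quad a_n=r_{n-1}.$$
Note that $\sum_{k>i}a_k=r_i$ for $0\le i<n$. Buying the $k$-th term during the $k$-th period, and the term $k=0$ during the first period, we see that
\begin{equation}\label{eq:ref}
v(0,G)\le n+2(2/\eps)^p.
\end{equation}

Suppose that a linear map with ratio $c$ exists. Its conjugates by the signed permutations of the coordinates have the same property, and so does their average by convexity. A matrix which commutes with all signed permutations is scalar. We may therefore assume that, for every target,
$$X_{t_j}(\omega)=\int_\Omega G_\tau\,d\nu_{\omega|j},$$
where the $\nu_y$ are signed measures on $\Omega$. The initial and terminal conditions give $\nu_{\omega|0}=0$ and $\nu_\omega=\delta_\omega$.

We estimate $S$ for the target above. Fix $\omega$, write $\nu_j=\nu_{\omega|j}$, and let $\Omega_k$ be the set of elements of $\Omega$ which begin with $\omega|k$. Put
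$$b_j(-1)=1-\nu_j(\Omega),\qquad b_j(i)=\nu_j(\Omega_i\setminus\Omega_{i+1})\quad(0\le i<n),$$
and $d_j(i)=b_j(i)-b_{j-1}(i)$. Then $\nu_j(\Omega_k)=1-\sum_{i<k}b_j(i)$. Group the words of length $k$ according to the first letter in which they differ from $\omega$. Their coordinates contribute to $|\Delta_j|$ at least
$$a_k\Big(\Big|\sum_{i=-1}^{k-1}d_j(i)\Big|+\sum_{i=0}^{k-1}|d_j(i)|\Big).$$
For $k=0$ this is $|d_j(-1)|$. For $k\ge1$ it is at least $a_k\big(-d_j(-1)+2\sum_{i=0}^{k-1}d_j(i)^-\big)$. Summation over $k$ gives
$$|\Delta_j|\ge2\sum_{i=-1}^{n-1}r_{i^+}\,d_j(i)^-.$$
From $(1-\eps)^{-l}\ge e^{\eps l}\ge e\eps l$ for $l\ge0$ we get $r_{i^+}/(\eps r_{j-1})\ge(1-\eps)e\,(j-i^+)^+$. Moreover $b_n(i)=0$, so that $\sum_{j>l}d_j(i)^-\ge b_l(i)$. Therefore
$$\frac S{2e(1-\eps)}\ge\sum_{i=-1}^{n-1}\ \sum_{l=i^+}^{n-1}\ \sum_{j>l}d_j(i)^-\ge\sum_{l=0}^{n-1}\sum_{i=-1}^lb_l(i)=\sum_{l=0}^{n-1}\big(1-\nu_l(\Omega_{l+1})\big).$$
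The measure $\nu_l$ does not depend on the $(l+1)$-th letter, whence $\E\nu_l(\Omega_{l+1})=\E\nu_l(\Omega_l)/M$. Also $a_l|\nu_l(\Omega_l)|\le|X_{t_l}|\le S$. Choosing $M\ge2e\eps^{-1}\sum_la_l^{-1}$ we obtain $(1+\eps)\E S\ge2e(1-\eps)n$. With \eqref{eq:S} and \eqref{eq:ref} this yields
$$c^p\ge\Big(2e\,\frac{1-\eps}{1+\eps}\Big)^p\frac n{n+2(2/\eps)^p}.$$
This is false if we first take $\eps$ small and then $n$ large.
\end{proof}

This model is a weighted tree in which the value at the root is prescribed. Splitting it at the root gives $M$ trees with values prescribed on the leaves. So the constant in Theorem \ref{thm:tree} is also optimal for vector valued functions, for every $p$.

\section*{Appendix}

\subsection*{Convergence of the truncated forecasts}

Throughout, $v(1,0)$ and $v(x,G)$ are finite. Let $C_0(dt)=\1_{t<\tau}dt+\delta_\tau(dt)$, and write $C=cC_0$ and $C^L=c^LC_0$. Then $c^L$ increases to $c$.

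\begin{Lemma}\label{lem:strong}
As $L\to\infty$, $\rho^L\to\rho$ in $\bH$ and $(c^L)^{1/p}R^L\to c^{1/p}R$ in $L^p(\P\otimes C_0)$.
\end{Lemma}
\begin{proof}
We know that $J^L(R^L)=v^L(1,0)$ increases to $v(1,0)$. By \eqref{eq:gamma} and the uniqueness in Lemma \ref{lem:lsc}, the weak limit of $\rho^L$ along every free ultrafilter is $\rho$. So the whole sequence converges weakly. The argument leading to \eqref{eq:gamma} applies separately to the trading cost and to the penalty. Since their sum converges, each of them converges to its value for $R$. Convergence of the norms and uniform convexity give the first claim.

It follows that $R^L\to R$ uniformly in probability. Every subsequence thus has a further subsequence along which $c^L(R^L)^p\to cR^p$ a.e.\ on $\{c<\infty\}$. On the complement $cR^p=0$. Since the integrals converge, the second claim follows from Fatou's and Scheff\'e's lemmas.
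\end{proof}

\begin{Lemma}\label{lem:convergence}
There is a decision process $\hG$ such that every subsequence has a further subsequence along which the following holds a.s.: $\hG^L\to\hG$ $N$-a.e.\ on $\{\rho>0\}$, and $X^{i,L}_t\to\Phi^i(R_t)$ for all $t$ with $R_t>0$. Here $\Phi^i$ is built from $\hG$ by \eqref{eq:g} and \eqref{eq:strategy}.
\end{Lemma}
\begin{proof}
Fix a strategy $X$ of finite cost, with control $a$. The variable $U=\int w|a|^pdN+\int|X-G|^pdC$ is integrable. For $s\ge t$ we have $G_s-X_{t-}=\int_{[t,s]}a\,dN+(G_s-X_s)$. We integrate this identity against $K^L(ds)$ over $[t,\tau]$ and take the projection. By Fubini's theorem and \eqref{eq:foc}, $\P\otimes N$-a.e.,
\begin{equation}\label{eq:rep}
w(\rho^L)^{p-1}(\hG^L-X_-)=\pr{B^L},
\end{equation}
where
$$B^L_t=\int_{[t,\tau]}w(\rho^L)^{p-1}a\,dN+\int_{[t,\tau]}(R^L)^{p-1}(G-X)\,dC^L.$$
All these integrals converge absolutely in $L^1(\P)$ by H\"older's inequality. Define $B$ in the same way with $\rho$, $R$ and $C$. By dominated convergence $(c^L)^{1/p}(G-X)\to c^{1/p}(G-X)$ in $L^p(\P\otimes C_0)$. With Lemma \ref{lem:strong} and H\"older's inequality we get $\E\sup_t|B^L_t-B_t|\to0$. There are finitely many $T_n$ in $[0,\tau]$, so Doob's maximal inequality shows that $\pr{B^L}\to\pr B$ uniformly on $[0,\tau]$, in probability. We set
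$$\hG=\Big(X_-+\frac{\pr B}{w\rho^{p-1}}\Big)\1_{\rho>0}.$$
Pass to a subsequence along which a.s.\ $\pr{B^L}\to\pr B$ uniformly, and $\rho^L\to\rho$ both $N$-a.e.\ and in $L^1(N)$. The first assertion then follows from \eqref{eq:rep}.

Next we dominate the forecasts. Identity \eqref{eq:rep}, written for the strategy $R^L$ and the target $0$ in the truncated model, reads
$$\pr{\Big(\int_{[\cdot,\tau]}w(\rho^L)^pdN+\int_{[\cdot,\tau]}(R^L)^pdC^L\Big)}=w(\rho^L)^{p-1}R^L_-\le w(\rho^L)^{p-1}.$$
By the conditional H\"older inequality, $|\pr{B^L}|\le(w(\rho^L)^{p-1})^{1/q}(\pr U)^{1/p}$. Hence, by \eqref{eq:rep} and Young's inequality,
$$\rho^L|\hG^L-X_-|\le(\rho^L/w)^{1/p}(\pr U)^{1/p}\le(\rho^L+w^{1-q})(\pr U)^{1/p}.$$
The paths of $X$ and $\pr U$ are bounded on $[0,\tau]$. The first bound shows that $\rho^L\hG^L\to0$ on $\{\rho=0\}$. By the second bound and the generalized dominated convergence theorem, a.s.
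\begin{equation}\label{eq:L1}
\rho^L\hG^L\to\rho\hG\quad\mbox{in }L^1(N).
\end{equation}

Now fix a path and a time $t$ with $R_t>0$. Let $\phi$ be the density of $\nu^i$ on $[1,\infty)$. It is bounded and has at most one discontinuity. By \eqref{eq:change},
$$X^{i,L}_t=x\,\nu^i\big([1/R^L_t,\infty)\big)+\int_{(0,t]}\varpi^L_s\,\rho^L_s\hG^L_s\,N(ds),$$
where $\varpi^L_s$ is the mean of $u\mapsto\phi(u/R^L_t)/R^L_t$ over $[R^L_s,R^L_{s-}]$, or its value at $R^L_s$ if this interval is a point. The same formula without the superscript $L$ gives $\Phi^i(R_t)$. Since $R^L\to R$ uniformly, the $\varpi^L$ are uniformly bounded. They converge to $\varpi$ a.e.\ for the measure $\rho\,dN$, because the continuous part of this measure charges no level set of $R$. In view of \eqref{eq:L1}, $X^{i,L}_t\to\Phi^i(R_t)$.
\end{proof}

% Typographical correction: in the proof of Proposition 3, the token \G\!amma should read \Gamma.
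\end{document}
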